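\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\V{\mathbb{V}}
\def\Tr{\mathrm{Tr}\,}\def\tr{\mathrm{tr}\,}\def\Sym{\mathrm{Sym}}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\topic}[1]{\par\vspace{3mm}\noindent\textsc{#1}}
\title{When does quadratic regression imply Wishart distributions?\\
The exact integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent random vectors of $\R^n$, neither carried by an
affine hyperplane, such that $\E(X|X+Y)$ is linear and $\E(X\otimes X|X+Y)$ is
homogeneous quadratic in $X+Y$. We prove that $X$ and $Y$ are Wishart on a
Euclidean Jordan algebra if and only if $\E\min(|X|,|Y|)^2<\infty$. This is also
equivalent to a sign condition on the regression coefficients, which involves no
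moments. Both conditions are optimal. In particular, for every non increasing
$\tau>0$ with $\int^\infty R\,\tau(R)^2dR=\infty$ there are irreducible discrete
solutions whose tails are eventually below $\tau$.
\end{abstract}

\section{Introduction}
Consider a simple Euclidean Jordan algebra $V$ with rank $r$, Peirce constant $d$,
trace $\tr$, quadratic map $\mathbb{P}$ and open cone $\Omega$ (see Faraut and
Kor\'anyi (1994)). Real symmetric matrices are the case $d=1$. For
$\sigma\in\Omega$, the Wishart distribution $\gamma_{p,\sigma}$ is defined by
$$\int e^{-\tr\theta x}\gamma_{p,\sigma}(dx)
=\Big(\frac{\det(\sigma^{-1}+\theta)}{\det\sigma^{-1}}\Big)^{-p}.$$
By Gindikin (1975), for $p>0$ it exists exactly when $p$ belongs to
$\Lambda_V=\{\frac d2,d,\ldots,\frac d2(r-1)\}\cup(\frac d2(r-1),\infty)$.
Take independent $X\sim\gamma_{p,\sigma}$ and $Y\sim\gamma_{p',\sigma}$ and write
$S=X+Y$. The space $\mathcal Q$ of quadratic forms on $V$ is the direct sum of the
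subspaces $\mathcal Q_1$ and $\mathcal Q_2$ generated, as $s$ runs over $V$, by
\begin{equation}\label{qs}
q_1^s(x)=\tfrac d2\tr^2(xs)+\tr(\mathbb P(x)(s)s),\qquad
q_2^s(x)=\tr^2(xs)-\tr(\mathbb P(x)(s)s)
\end{equation}
(for $r=1$ only $\mathcal Q_1$ is present). Letac and Massam (1998, Corollary 2.3)
give the regressions
\begin{equation}\label{LW}
\E(X|S)=aS,\qquad \E(q(X)|S)=b_i\,q(S)\quad(q\in\mathcal Q_i),
\end{equation}
with
\begin{equation}\label{abb}
a=\frac p{p+p'},\qquad b_1=a\,\frac{p+1}{p+p'+1},\qquad
b_2=a\,\frac{p-\frac d2}{p+p'-\frac d2}.
\end{equation}

Letac and Weso{\l}owski (2011, Theorem 3.1) proved a converse. They start from a bare
linear space, a splitting $\mathcal Q=\mathcal Q_1\oplus\cdots\oplus\mathcal Q_k$
and independent irreducible $X$ and $Y$ satisfying (\ref{LW}) with distinct $b_i$.
Assuming that the Laplace transforms are finite on an open set, they show that $k=2$
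and that the above example is the only one.

Now (\ref{LW}) only concerns the conditional law of $X$ given $S$, and it makes sense
when $X$ has no moments at all. Our purpose is to find how much integrability the
converse needs. We show that the exponential moments can be replaced by either of the
conditions
$$\E\min(|X|,|Y|)^2<\infty\qquad\mbox{or}\qquad \max_i b_i<a.$$
The first holds whenever $X$ and $Y$ have finite means. Theorem 3.1 also dispenses
with irreducibility, and it allows arbitrary linear operators in place of the scalar
$a$ and of the diagonal action of the $b_i$.

Section 5 shows that the converse is false without such a condition. A common bound
$\tau(R)$ on the tails of $|X|$ and $|Y|$ forces the Wishart conclusion if and only if
$\int^\infty R\,\tau(R)^2dR<\infty$. When the integral diverges, every $k$ between $2$
and $\dim\mathcal Q$ occurs. There are also non Wishart solutions with
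$\max_i b_i=a$, for every $a\in(0,1)$.

\section{Some history of the problem}
\topic{Quadratic regression on the line.} Laha and Lukacs (1960) found the square
integrable independent real variables whose first two conditional moments given the
sum are polynomials of degrees at most one and two. These are the six types of Meixner
laws. Their method, a differential equation for the characteristic function, is used
in Step 3 below. It requires derivatives of the characteristic function, and most of
our work consists in obtaining them.

\topic{Characterizations of Wishart distributions.} Letac and Massam (1998)
characterized Wishart distributions by (\ref{LW}) on a given Jordan algebra. Letac and
Weso{\l}owski (2011), the closest work to ours, recovered the algebra itself. They rely
on the following theorem of Casalis (1991), and so do we. Call a law \emph{irreducible}
if it is not a product along any non trivial splitting $V=V_1\oplus V_2$.
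\emph{If a non Dirac irreducible law on $V$ has a cumulant function $\kappa$ which is
finite on an open set and satisfies $\kappa''=\V(\kappa')$ with $\V$ homogeneous
quadratic, then it is $\gamma_{p,\sigma}$ for some simple Euclidean Jordan algebra
structure on $V$.} In dimension one this is the gamma law, up to sign. Later work on
related questions also assumes strong integrability. Bryc and Letac (2013) study matrix
regressions for laws with a Laplace transform. Catrina, Derdzinski and Stan (2026)
obtain Jordan algebras from $1$-Meixner vectors, which have moments of all orders.

\topic{Integrability from conditional moments.} For sequences and processes with finite
variances, linear regressions and quadratic conditional variances are known to imply
higher moments: see Bryc and Pluci\'nska (1985), Bryc (2011) and the references there.
Here we have only two variables, and we start below the first moment. We pass to a
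large number of independent copies and use two classical tools, Feller's truncation in
the weak law and Cram\'er's change of measure. The construction of Section 5, which
removes a positive semidefinite defect by rank one corrections at widely separated
scales, is inspired by the scheme of Nash (1954).

\section{Main result}
Let $V=\R^n$, $n\geq1$, with its Euclidean norm. Let $\Sym$ be the space of symmetric
$(n,n)$ matrices, with trace $\Tr$. We write $x\otimes y=xy^T$ and
$x\odot y=\frac12(xy^T+yx^T)$, and $q(x,y)$ is the polar form of a quadratic form $q$.
A random vector is \emph{non degenerate} if no affine hyperplane carries its law.
Conditional expectations are integrals against regular conditional distributions. Thus
$\E(U|S)$ is defined as soon as $\E(|U|\,|S)<\infty$ almost surely, and the tower
property holds under this condition for the coarser $\sigma$-field.

We say that $(X,Y)$ has \emph{quadratic regression} if $X$ and $Y$ are independent and
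non degenerate and if, with $S=X+Y$,
\begin{enumerate}
\item $\E(|X|^2|S)<\infty$ almost surely, and $\E(X|S)=LS+x_0$ for a matrix $L$ and a
vector $x_0$;
\item $\E(X\otimes X|S)$ is a polynomial of degree at most two in $S$.
\end{enumerate}
The regression is \emph{homogeneous} if $x_0=0$ and this polynomial is homogeneous
quadratic. These definitions are symmetric in $X$ and $Y$.

The polynomials above are unique. Indeed, if a polynomial of degree at most two
vanishes at $S$, its quadratic part satisfies $q(x-x',y-y')=0$ for $x,x'$ in the
support of $X$ and $y,y'$ in that of $Y$. Non degeneracy kills first $q$ and then the
affine part. Since $X\odot Y=X\odot S-X\otimes X$, there is therefore a unique
endomorphism $C$ of $\Sym$ such that
\begin{equation}\label{C}
\E(X\odot Y|S)=C(S\otimes S)+\mbox{an affine function of }S.
\end{equation}
Under (\ref{LW}), the adjoint of $C$ multiplies $\mathcal Q_i$ by $a-b_i$.

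\head{Theorem 3.1} \emph{If $(X,Y)$ has homogeneous quadratic regression, the following
are equivalent.}
\begin{itemize}
\item[(i)] $\E\min(|X|,|Y|)^2<\infty$.
\item[(ii)] \emph{$C$ has no eigenvalue in $(-\infty,0]$.}
\item[(iii)] \emph{There is a Euclidean Jordan algebra structure on $V$, with simple
ideals $V_1,\ldots,V_J$, such that $X\sim\bigotimes_j\gamma_{p_j,\sigma_j}$ and
$Y\sim\bigotimes_j\gamma_{p'_j,\sigma_j}$ with $p_j,p'_j\in\Lambda_{V_j}$.}
\end{itemize}

\head{Corollary 3.2} \emph{Let $n\geq2$ and let
$\mathcal Q=\mathcal Q_1\oplus\cdots\oplus\mathcal Q_k$ with non zero summands. Let $X$
and $Y$ be independent and irreducible, and suppose that (\ref{LW}) holds with distinct
$b_i$. If $\E\min(|X|,|Y|)^2<\infty$, or if $b_i<a$ for all $i$, then $k=2$,
$X\sim\gamma_{p,\sigma}$ and $Y\sim\gamma_{p',\sigma}$ for a simple Euclidean Jordan
algebra structure on $V$. Up to their order, the $\mathcal Q_i$ and $b_i$ are given by
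(\ref{qs}) and (\ref{abb}).}

\vspace{3mm}
Both statements rest on the next one, where homogeneity is not needed.

\head{Theorem 3.3} \emph{If $(X,Y)$ has quadratic regression and satisfies (i) or (ii),
then $\kappa(\theta)=\log\E e^{\<\theta,S\>}$ is finite near $0$. Moreover
$\kappa''=\V(\kappa')$ for a polynomial $\V$ of degree at most two, which is homogeneous
quadratic when the regression is homogeneous.}

\head{Proof of Theorem 3.3.} Replacing $(X,Y)$ by $(X-x_0,Y+x_0)$ affects neither (i)
nor (ii), so we take $x_0=0$. The letter $c$ denotes positive constants which may change
from line to line.

\topic{Step 1: condition (ii) implies $\E|S|^2<\infty$.}
Suppose $\E|S|^2=\infty$, and put $D=\mathrm{id}-2C$. Then
$$\E(X\otimes X+Y\otimes Y|S)=D(S\otimes S)+O(1+|S|).$$
Let $\mathcal C\neq\{0\}$ be the closed convex cone generated by the matrices
$\xi\otimes\xi$, where $\xi$ is a limit point of $s/|s|$ as $s\to\infty$ in the support
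of $S$. By compactness of the sphere, for each $\varepsilon>0$ there is $c_\varepsilon$
such that
\begin{equation}\label{dist}
\mathrm{dist}(x\otimes x,\mathcal C)\leq\varepsilon|x|^2+c_\varepsilon
\end{equation}
on the support of $S$. The same is true on the supports of $X$ and $Y$, since each has a
translate inside that of $S$. The distance to $\mathcal C$ is convex, so Jensen's
inequality gives
$$\mathrm{dist}(D(s\otimes s),\mathcal C)\leq\varepsilon\,\Tr D(s\otimes s)
+c'_\varepsilon(1+|s|)$$
for almost all $s$, hence on the whole support of $S$. Dividing by $|s|^2$ we get
$D\mathcal C\subset\mathcal C$.

The cone $\mathcal C$ is closed, contains no line, and has interior points in its linear
span $\mathcal W$. By the Perron--Frobenius theorem for such cones (Birkhoff (1967)), the
spectral radius of $D$ on $\mathcal W$ is an eigenvalue. By (ii) it is less than $1$.
Define the linear form $\phi(M)=\sum_{j\geq0}\Tr D^jM$ on $\mathcal W$, extend it
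linearly to $\Sym$, and put $q(x,y)=\phi(x\odot y)$. On $\mathcal C$ we have
$\phi\geq\Tr$ and $2\phi\circ C=\Tr$. Thus (\ref{C}) and (\ref{dist}) give, almost surely,
$$q(X)\geq\tfrac12|X|^2-c,\qquad q(Y)\geq\tfrac12|Y|^2-c,\qquad
2\E(q(X,Y)|S)\geq\tfrac12|S|^2-c.$$
Let $R\geq1$. If $|S|\leq R$ and $q(X,Y)>0$, then $q(X)+q(Y)<q(S)$, and therefore
$|X|,|Y|\leq c_1R$ for a fixed $c_1$. With $u(R)=\E(|S|^2;|S|\leq R)$ we obtain
\begin{equation}\label{u}
u(R)\leq c+c\,\E(|X|;|X|\leq c_1R)\,\E(|Y|;|Y|\leq c_1R).
\end{equation}
Choose $R_0$ with $P(|Y|\leq R_0)\geq\frac12$. By independence
$\E(|X|^2;|X|\leq R)\leq4u(R+R_0)+4R_0^2$. Also, for every $t>0$,
$$\E(|X|;|X|\leq R)\leq t+P(|X|>t)^{1/2}\,\E(|X|^2;|X|\leq R)^{1/2}.$$
The same bounds hold for $Y$. As $u(R)\to\infty$, each expectation in (\ref{u}) is
$o(u(c_2R)^{1/2})$, where $c_2=c_1+1$. Hence $u(R)=o(u(c_2R))$. Then $u(c_2^j)$ grows
faster than any geometric sequence, which contradicts $u(R)\leq R^2$.

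By independence, $\E|S|^2<\infty$ makes $X$ and $Y$ square integrable. So (ii) implies
(i), and \emph{we assume (i) from now on.} Let $(X_j,Y_j)$, $j\geq1$, be independent copies
of $(X,Y)$, independent of $(X,Y)$. Put $S_j=X_j+Y_j$ and $T_N=S_1+\cdots+S_N$. We shall
use twice the elementary inequality
\begin{equation}\label{min}
|x|\leq|x+y_1+\cdots+y_N|+\sum_{j=1}^N\min(|x|,|y_j|).
\end{equation}

\topic{Step 2: $L$ and $I-L$ are invertible.}
Suppose that $L^T\theta=0$ with $\theta\neq0$. Then $\xi=\<\theta,X\>$ satisfies
$\E(\xi|S)=0$. Let $f$ and $h$ be the characteristic functions of $X$ and $Y$. Take a
smooth $\chi$ with compact support in $\{|1-h|<\frac14\}$ and define
$$v_N(x)=\int e^{i\<t,x\>}(1-h(t))^N\chi(t)\,dt
=\sum_{j=0}^N(-1)^j\binom Nj\E\,v_0(x+Y_1+\cdots+Y_j).$$
Since $v_0$ is a Schwartz function, (i) and (\ref{min}) give
$$\E\big(|X|^2|v_0(X+Y_1+\cdots+Y_j)|\big)\leq c(j+1)^2.$$
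For $j\geq1$, conditioning on $(X+Y_1,Y_2,\ldots,Y_j)$ shows that
$\E(\xi v_0(X+Y_1+\cdots+Y_j))=0$. Therefore
$$|\E(\xi v_0(X))|^2=|\E(\xi v_N(X))|^2\leq\E(\xi^2|v_N(X)|)\,\sup|v_N|
\leq c(N+1)^22^N4^{-N}\to0.$$
Thus $\E(\xi v_0(X))=0$ for all $\chi$, which says that the derivative of $f$ in the
direction $\theta$ vanishes near $0$ in the sense of distributions. As $f$ is continuous,
$f(s\theta)=1$ for small $s$. So $\xi=0$, contrary to non degeneracy. Exchanging $X$ and
$Y$ settles the case of $I-L$.

This has two consequences. First, on $\{|S|\geq1\}$ the ratio $\E(|X|\,|S)/|S|$ is
bounded away from $0$ and $\E(|X|^2|S)/|S|^2$ is bounded. By the conditional
Paley--Zygmund inequality, there is $\delta>0$ with $P(|X|>\delta R)\geq\delta P(|S|>R)$
for $R\geq1$. The same holds for $Y$, and so (i) yields
\begin{equation}\label{minS}
\E\min(|S_1|,|S_2|)^2=2\int_0^\infty R\,P(|S|>R)^2dR<\infty.
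\end{equation}
Second, $\widetilde X=L^{-1}X$ and $\widetilde Y=(I-L)^{-1}Y$ satisfy
\begin{equation}\label{A}
\E(\widetilde X|S)=\E(\widetilde Y|S)=S,\qquad
\E(\widetilde X\odot\widetilde Y|S)=A(S\otimes S)+\ell(S).
\end{equation}
Here $A$ is an endomorphism of $\Sym$ and $\ell:V\to\Sym$ is affine, with $\ell=0$ in the
homogeneous case.

\topic{Step 3: the theorem holds if $\E|S|^2<\infty$.}
Let $g$ be the characteristic function of $S$. Near $0$ put $m=-i(\log g)'$ and
$\Sigma=-(\log g)''$. Multiplying (\ref{A}) by $e^{i\<t,S\>}$, integrating and using
independence, we get
$$m\otimes m=A(\Sigma+m\otimes m)+\ell(m).$$
Suppose that some $M\neq0$ is orthogonal to the range of $A$. Then the non zero polynomial
$z\mapsto z^TMz-\Tr M\ell(z)$ vanishes at $m(t)=m(0)+i\Sigma(0)t+o(|t|)$. The lowest non
zero homogeneous term of its expansion at $m(0)$ must vanish on $i\Sigma(0)V=iV$, which is
impossible. Hence $A$ is invertible and
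$$\Sigma=\V(m),\qquad\mbox{where}\quad \V(z)=A^{-1}(z\otimes z-\ell(z))-z\otimes z.$$
For fixed $t$, the function $s\mapsto m(st)$ solves the polynomial differential equation
$y'=i\V(y)t$, so it is analytic near $0$. The characteristic function of $\<t,S\>$ is then
analytic near $0$, and this implies an exponential moment (Lukacs (1970), Chapter 7). Thus
$\kappa$ is finite near $0$, with $m(t)=\kappa'(it)$ and $\Sigma(t)=\kappa''(it)$. By
analytic continuation $\kappa''=\V(\kappa')$ on the whole interior of $\{\kappa<\infty\}$.

The remaining steps deduce $\E|S|^2<\infty$ from (i).

\topic{Step 4: regression for $N$ copies.}
By (\ref{min}) and (\ref{minS}), $\E(|S_1|^2|T_N)$ is finite. Hence so are
$\E(|X_1|^2|T_N)$ and $\E(|Y_1|^2|T_N)$, and all conditional expectations below exist.
For $N\geq2$, exchanging $Y_1$ and $Y_2$ preserves both the joint law and $T_N$. Therefore
$$\E(\widetilde X_1\odot\widetilde Y_2|T_N)=\E(\widetilde X_1\odot\widetilde Y_1|T_N).$$
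Put $Z_N=T_N/N$ and $M_N=\E(S_1\otimes S_1|T_N)$. Conditioning first on
$(S_1,\ldots,S_N)$ and using (\ref{A}), we rewrite this as
$\E(S_1\odot S_2|T_N)=AM_N+\ell(Z_N)$. Expanding $T_N\otimes T_N$ now gives
$$T_N\otimes T_N=NM_N+N(N-1)(AM_N+\ell(Z_N)).$$
For large $N$ the operator $\mathrm{id}+(N-1)A$ is invertible, and we obtain
\begin{equation}\label{rho}
\E\Big(\sum_{j=1}^N|S_j|^2\,\Big|\,T_N\Big)=N^2\rho_N(Z_N),
\end{equation}
where
$$\rho_N(z)=\Tr\Big[(\mathrm{id}+(N-1)A)^{-1}
\big(z\otimes z-(1-\tfrac1N)\ell(z)\big)\Big].$$
The coefficients of the polynomial $\rho_N$ are rational functions of $N$.

\topic{Step 5: the limit of $\rho_N$.}
Let $H$ be the closed convex hull of the support of $S$. We show that there are an interior
point $z$ of $H$ and a constant $c_*>0$ such that, for large $N$,
\begin{equation}\label{key}
\E\Big(\sum_{j=1}^N|S_j|^2\,\Big|\,T_N\Big)\leq c_*N
\quad\mbox{on }F_N=\{|T_N-Nz|\leq\sqrt N\}.
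\end{equation}

(a) \emph{$\rho_N(Z_N)\to0$ in probability.} Put $m_R=\E(S;|S|\leq R)$ and
$\omega(R)=\E\min(1,|S|^2/R^2)$. By (\ref{minS}) and monotonicity, $RP(|S|>R)\to0$. Hence
$R\,\omega(R)\to0$ and $|m_R|^2\leq R^2\omega(R)=o(R)$. Truncation at $R$ and Chebyshev's
inequality give
\begin{equation}\label{cheb}
P(|T_N-Nm_R|\geq\varepsilon R)\leq N\omega(R)/\varepsilon^2\qquad(0<\varepsilon\leq1).
\end{equation}
Taking $R=N$ we see that
\begin{equation}\label{wlln}
Z_N-m_N\to0\quad\mbox{and}\quad Z_N/\sqrt N\to0\quad\mbox{in probability.}
\end{equation}
Let $G_N=\{|Z_N-m_N|\leq1\}$. For large $N$ and all $R>4N$,
$$|Nm_N-(N-1)m_R|\leq NR\,P(|S|>N)+|m_R|\leq R/4.$$
So, given $S_1$ with $|S_1|=R>4N$, the event $G_N$ requires
$|S_2+\cdots+S_N-(N-1)m_R|\geq R/2$. By (\ref{cheb}) this has probability at most
$4N\omega(R)$. Since $R^2\omega(R)=\E\min(R,|S_2|)^2$, formula (\ref{rho}) gives
\begin{align*}
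\E(\rho_N(Z_N);G_N)&=\frac1N\E(|S_1|^2;G_N)\\
&\leq16N\omega(4N)+4\,\E\big(\min(|S_1|,|S_2|)^2;|S_1|>4N\big)\to0.
\end{align*}
As $\rho_N(Z_N)\geq0$ and $P(G_N)\to1$, this proves (a).

(b) \emph{$\rho_N=\rho+O(1/N)$, coefficientwise, for some polynomial $\rho$.}
Write $\rho_N(x)=q_N(x)+\<\beta_N,x\>+\alpha_N$ with $q_N$ a quadratic form. A rational
function of $N$ which is $o(N)$ along the even integers converges at rate $O(1/N)$, so
such a bound suffices for each coefficient.

Let $T,T',T'',T'''$ be independent copies of $T_N$, and put $U=T-T'$ and $U'=T''-T'''$.
Non degeneracy gives $|g(t)|^2\leq e^{-c|t|^2}$ near $0$. The inequality of Esseen (1966),
$P(|\xi|\leq R)\leq cR\int_{|s|\leq1/R}|\E e^{is\xi}|\,ds$, then shows that for each
$\varepsilon>0$ and all large $N$,
\begin{equation}\label{anti}
\sup_{|\theta|=1}P(|\<\theta,U\>|\leq\varepsilon\sqrt N)\leq c\,\varepsilon,
\end{equation}
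with $c$ independent of $\varepsilon$. Apply (a) to the four copies $T+T''$, $T'+T''$,
$T+T'''$, $T'+T'''$ of $T_{2N}$ and take the mixed difference. We get
$q_{2N}(U,U')/N^2\to0$ in probability. Two applications of (\ref{anti}) show that
$|q_{2N}(U,U')|\geq\varepsilon^2N\|q_{2N}\|$ with probability at least $1-2c\varepsilon$,
where $\|\cdot\|$ is the operator norm. Hence $\|q_{2N}\|=o(N)$, and $q_N$ is bounded. Next,
$$\rho_N\Big(\frac TN\Big)-\rho_N\Big(\frac{T'}N\Big)
=q_N\Big(\frac UN,\frac{T+T'}N\Big)+\frac{\<\beta_N,U\>}N.$$
By (a) and (\ref{wlln}), $\<\beta_N,U\>/N^{3/2}\to0$ in probability. By (\ref{anti}),
$|\beta_N|=o(N)$, so $\beta_N$ is bounded. Finally (a) and (\ref{wlln}) give
$\alpha_N=o(N)$. This proves (b).

(c) \emph{$\rho$ and $\rho'$ vanish at an interior point of $H$.}
The polynomial $\rho_N$ is non negative at every average of $N$ points of the support of
$S$. Hence $\rho\geq0$ on $H$. By (a), (b) and (\ref{wlln}), $\rho(Z_N)\to0$ in
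probability. So there are non random points $y_N$ with $y_N-m_N\to0$ and $\rho(y_N)\to0$.

Choose $R_0$ such that $P(|S|\leq R_0)\geq\frac12$ and $S$ is non degenerate given
$|S|\leq R_0$. Then $\E(S\,|\,|S|\leq R_0)$ is the centre of a ball contained in $H$, of
radius $4\delta$ say. For $N\geq R_0$, the point $m_N/P(|S|\leq N)$ is a convex combination
of this centre, with weight at least $\frac12$, and of a point of $H$. Its distance to $m_N$
tends to $0$. Therefore $H$ contains the ball of centre $y_N$ and radius $\delta$ for large
$N$.

Since $\rho\geq0$ on this ball, we have $\eta|\rho'(y_N)|\leq\rho(y_N)+c\eta^2$ for
$0<\eta\leq\delta$. Hence $\rho'(y_N)\to0$. As $\rho'$ is an affine map, there are points
$z_N$ with $\rho'(z_N)=0$ and $z_N-y_N\to0$. Now $\rho$ is constant on the affine space
$\{\rho'=0\}$, and $\rho(y_N)-\rho(z_N)=O(|y_N-z_N|^2)$. So this constant is $0$. Taking
$z=z_N$ for one large $N$ proves (c).

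By (b) and (c), $\rho_N(Z_N)=O(1/N)$ uniformly on $F_N$. With (\ref{rho}) this is
(\ref{key}).

\topic{Step 6: some exponential tilt of $S$ has finite variance.}
For $R\leq\infty$ put $\lambda_R(\theta)=\log\E(e^{\<\theta,S-z\>};|S|\leq R)$. These
functions increase with $R$, and $\lambda_R(0)\leq0$. Since $z$ is interior to $H$, for large
finite $R$ we have $\lambda_R(\theta)\to\infty$ as $|\theta|\to\infty$. So the minimizers
$\theta_R$ stay bounded, and $\lambda_R(\theta_R)$ increases to a limit $\lambda\leq0$. Let
$\theta_*$ be a limit point of $\theta_R$. Fatou's lemma gives
$\lambda_\infty(\theta_*)\leq\lambda$, and the reverse inequality is clear.

Let $P^*$ make the pairs $(X_j,Y_j)$ independent, each with density
$e^{\<\theta_*,x+y-z\>-\lambda}$ with respect to its original law. Let $P^R$ be defined in
the same way by the density $e^{\<\theta_R,x+y-z\>-\lambda_R(\theta_R)}1_{|x+y|\leq R}$.
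Under $P^R$ the $S_j$ are bounded with mean $z$, so $P^R(F_N)$ has a positive limit by the
central limit theorem. Comparing the densities on $F_N$ gives
$$P^*(F_N)\geq e^{-N(\lambda-\lambda_R(\theta_R))-(|\theta_*|+|\theta_R|)\sqrt N}P^R(F_N).$$
Since $R$ is arbitrarily large, $P^*(F_N)=e^{-o(N)}$.

The density of the first $N$ pairs under $P^*$ is a positive function of $T_N$. Conditional
laws given $T_N$ are therefore unchanged, and (\ref{key}) holds under $P^*$. By Markov's
inequality,
$$P^*\Big(\sum_{j=1}^N|S_j|^2\leq2c_*N\Big)\geq\tfrac12P^*(F_N)=e^{-o(N)}.$$
If $\E^*|S_1|^2>2c_*$, then Hoeffding's inequality, applied to a bounded truncation of the
$|S_j|^2$, makes the left side exponentially small. Hence $\E^*|S_1|^2\leq2c_*$.

Under $P^*$ the variables $X_1$ and $Y_1$ are still independent and non degenerate, with the
same regressions. By Step 3, $\kappa$ is finite near $\theta_*$, and $\kappa''=\V(\kappa')$ on
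the interior of $\{\kappa<\infty\}$.

\topic{Step 7: removing the tilt.}
By convexity this interior contains $s\theta_*$ for $0<s\leq1$. Put
$y(s)=\kappa'(s\theta_*)$. For $v$ in a small fixed ball around $0$, convexity also gives
$$s\<y(s),v\>\leq\kappa(s\theta_*+sv)-\kappa(s\theta_*)
\leq s\kappa(\theta_*+v)-\kappa(s\theta_*).$$
As $s\to0$ we have $\kappa(s\theta_*)\to0$ by dominated convergence, and so $s|y(s)|\to0$.
Thus $w=(1+|y|^2)^{-1/2}$ satisfies $w(s)/s\to\infty$. On the other hand
$|y'|=|\V(y)\theta_*|\leq c(1+|y|^2)$, so $w$ is Lipschitz on $(0,1]$. These two facts force
$w(0+)>0$. Consequently $y(s)$ and $\kappa''(s\theta_*)=\V(y(s))$ are bounded, and so is
$\E(|S|^2e^{s\<\theta_*,S\>})$. Fatou's lemma gives $\E|S|^2<\infty$, and Step 3 ends the
proof. \hfill$\square$

\head{Proof of Theorem 3.1.} Assume (i) or (ii), and apply Theorem 3.3. The cumulant
functions of $X$ and $Y$ are finite near $0$, and the linear regression gives
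$\kappa_X'=L\kappa'$. Hence $L\kappa''(\theta)$ is symmetric. After a linear change of
coordinates, $\kappa''(0)=I$. Then $L$ and $I-L$ are the covariance matrices of $X$ and $Y$.
So $L$ is symmetric, has its eigenvalues in $(0,1)$, and commutes with every
$\kappa''(\theta)$. Therefore $\kappa''$ is block diagonal along the eigenspaces of $L$, and
the components of $S$ in these eigenspaces are independent.

Splitting them further, we get $V=V_1\oplus\cdots\oplus V_J$, where the components of $S$ are
independent and irreducible and $L$ is a scalar $a_j\in(0,1)$ on $V_j$. Write
$\kappa=\sum_j\kappa_j$. The $j$th diagonal block of $\V(z)$ depends only on $z_j$ when $z$ is
in the open range of $\kappa'$, hence for all $z$. So $\kappa_j''$ is a homogeneous quadratic
function of $\kappa'_j$. By Casalis' theorem, $V_j$ is a simple Euclidean Jordan algebra and
$\kappa_j$ is the cumulant function of some $\gamma_{t_j,\sigma_j}$. Finally
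$\kappa_X=\sum a_j\kappa_j$ and $\kappa_Y=\sum(1-a_j)\kappa_j$. This gives (iii) with
$p_j=a_jt_j$ and $p_j'=(1-a_j)t_j$, which lie in $\Lambda_{V_j}$ by Gindikin's theorem.

Clearly (iii) implies (i). To see that it implies (ii), note that the adjoint of $C$ sends $q$
to the quadratic form $\E(q(X,Y)|S)$. It multiplies the forms (\ref{qs}) of each $V_j$ by the
corresponding numbers $a-b_i$, which are positive by (\ref{abb}). It multiplies a product of
linear forms on $V_i$ and $V_j$, $i\neq j$, by $\frac12(a_i(1-a_j)+a_j(1-a_i))>0$, where
$a_j=p_j/(p_j+p_j')$. These forms span $\mathcal Q$, so all eigenvalues of $C$ are positive.
\hfill$\square$

\head{Proof of Corollary 3.2.} A law carried by an affine hyperplane has a Dirac factor, so
$X$ and $Y$ are non degenerate. Theorem 3.1 applies, and irreducibility gives $J=1$. The rank
is at least $2$, so the two spaces generated by (\ref{qs}) are non zero, and the two numbers
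$b_i$ of (\ref{abb}) are distinct. Uniqueness of the regression polynomials gives the rest.
\hfill$\square$

\section{Comments}
\begin{enumerate}
\item Since $\min(|X|,|Y|)^2\leq|X|^\alpha|Y|^{2-\alpha}$ for $0\leq\alpha\leq2$, condition
(i) holds if both variables have finite means, or if just one has a finite variance. If the
Laplace transforms are finite on a common open set, an exponential tilt satisfies (i). Tilting
does not change $C$, so the original pair satisfies (ii). Thus Corollary 3.2 contains the
theorem of Letac and Weso{\l}owski.

\item Even without (i) or (ii), \emph{the integrable part of a pair with homogeneous quadratic
regression is Wishart.} Let $F$ be the space of those $\theta$ for which $\<\theta,S\>$ is
integrable, and let $\pi$ be the orthogonal projection on $F$. For $\theta\in F$, both
$\<\theta,X\>$ and $\<\theta,X\>\<\theta,Y\>$ are integrable. The first fact gives
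$L^TF\subset F$. The second shows that $q(S)=\E(\<\theta,X\>\<\theta,Y\>|S)$ is integrable. By
Fubini's theorem $q(X+y)$ is integrable for almost every value $y$ of $Y$. Taking differences,
$q(X,v)$ is integrable for all $v$, and so $q=q\circ\pi$. If $F\neq\{0\}$, the pair
$(\pi X,\pi Y)$ therefore has homogeneous quadratic regression on $F$. It has finite means, so
it satisfies (iii).

\item For $n=1$, suppose that $\E(X|S)=aS+a'$ and $\E(X^2|S)=bS^2+b'S+b''$. By Theorem 3.3,
the square integrability assumed by Laha and Lukacs follows from (i), and also from $b<a$.

\item The linear regression cannot be omitted, even for bounded variables. Let $n\geq2$, and
let $X$ and $Y$ take the values $0,e_1,\ldots,e_n$ with probabilities proportional to
$(1,1,\ldots,1)$ and $(1,3,\ldots,3)$ respectively. The probability of $X=e_i$ given $S=e_i$,
$e_i+e_j$, $2e_i$ is $\frac14$, $\frac12$, $1$. Hence the second equality in (\ref{LW}) holds
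with $b_1=\frac14$ on the span of the $x_i(x_1+\cdots+x_n)$, and with $b_2=0$ on the span of the
$x_ix_j$, $i\neq j$. These laws are irreducible, because a non degenerate product law has more
than $n+1$ support points.
\end{enumerate}

\section{Heavy tailed solutions: optimality of the two conditions}
If $P(|X|>R)$ and $P(|Y|>R)$ are at most $\tau(R)$ for large $R$, and if
$\int^\infty R\,\tau(R)^2dR<\infty$, then (i) holds. No other tail bound is sufficient.

\head{Theorem 5.1} \emph{Let $\tau:[1,\infty)\to(0,\infty)$ be non increasing with
$\int_1^\infty R\,\tau(R)^2dR=\infty$. Let $\Gamma:V\to\Sym$ be a homogeneous quadratic map such
that $\Gamma(s)$ is positive definite for $s\neq0$. Then there are independent $X$ and $Y$, with
the same discrete, non degenerate and irreducible law, such that $P(|X|>R)\leq\tau(R)$ for all
large $R$ and}
$$\E(X|S)=\tfrac12S,\qquad\E(X\otimes X|S)=\tfrac12S\otimes S+\Gamma(S).$$

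\head{Examples.} Let $n\geq2$ and $\Gamma(s)=\varepsilon|s|^2I$. Then (\ref{LW}) holds with
$a=\frac12$, with $b_1=\frac12+n\varepsilon$ on the multiples of $|x|^2$, and with
$b_2=\frac12$ on the traceless forms. The condition on $\Gamma$ is open. We may therefore split
the traceless forms into $k-1$ subspaces and give them distinct coefficients near $\frac12$.
Thus every $k$ with $2\leq k\leq n(n+1)/2$ occurs, with all the $b_i$ as close to $a$ as we
like. With $\tau(R)=1/(R\sqrt{\log(1+R)})$, these solutions have lighter tails than the Cauchy
law.

\head{Proof.} We may assume $\tau(R)\to0$, since otherwise we can use $1/R$ instead. Put
$$\Phi(x,y)=x\odot y+\Gamma(x+y).$$
Our goal is $\E(\Phi(X,Y)|S)=0$. Below, $M\geq0$ means that $M$ is positive semidefinite. The
map $\Phi$ is homogeneous quadratic, and $\Phi(x,0)$ and $\Phi(x,x)$ are positive definite for
$x\neq0$. So there is $K\geq32$ such that
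\begin{equation}\label{K}
\Phi(x,y)\geq0\ \mbox{ if }|y|\leq\frac{4|x|}K,\qquad
\frac{|s|^2}4+\Tr\Gamma(s)\leq\frac12\ \mbox{ if }|s|\leq\frac4K.
\end{equation}

\topic{The available masses.} Put $R_j=K^j$ and
$\varepsilon_j=\frac12(\tau(R_{j+1})-\tau(R_{j+2}))$. The hypothesis on $\tau$ gives
$\sum_jR_j^2\tau(R_{j+1})^2=\infty$. Also
$R_j\tau(R_{j+1})=2\sum_{i\geq j}K^{j-i}R_i\varepsilon_i$. Convolution by a summable sequence
preserves square summability, so
\begin{equation}\label{div}
\sum_jR_j^2\varepsilon_j^2=\infty.
\end{equation}

\topic{One correction.} We construct increasing, finitely supported positive measures $\mu_j$,
carried by $\{|x|\leq2R_j\}$, whose defects satisfy
$$\Delta_j(s)=\sum_{x+y=s}\Phi(x,y)\mu_j(x)\mu_j(y)\geq0\qquad\mbox{for all }s.$$
For $\mu_0$ take a non degenerate probability whose atoms are so close to a unit vector that
$\Phi\geq0$ on all pairs of them.

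Given $\mu_{j-1}$, choose as a target a sum $s$ of two of its atoms. Then
$|s|\leq4R_j/K\leq R_j/8$. Let $\lambda$ be the largest eigenvalue of $\Delta_{j-1}(s)$, with
unit eigenvector $e$. Define
$$x_\pm=\frac s2\pm R_je,\qquad
\eta=\min\Big(\varepsilon_j,\frac{\sqrt{\lambda/2}}{R_j}\Big),\qquad
\mu_j=\mu_{j-1}+\eta(\delta_{x_+}+\delta_{x_-}).$$
We have $R_j/2\leq|x_\pm|\leq2R_j$. Consider first the pairs $(x_+,x_+)$ and $(x_-,x_-)$, and
the pairs made of $x_\pm$ and an old atom. On them $\Phi\geq0$, by (\ref{K}) in the last case.
Their sums have norm larger than $R_j/8$, so they differ from all the old sums. The two
remaining new pairs have sum $s$, and
$$\Delta_j(s)=\Delta_{j-1}(s)-2\eta^2R_j^2\,e\otimes e
+2\eta^2\big(\tfrac14s\otimes s+\Gamma(s)\big).$$
This is $\geq0$ because $2\eta^2R_j^2\leq\lambda$. By (\ref{K}) the trace drops by at least
$\eta^2R_j^2$, so
\begin{equation}\label{drop}
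\Tr\Delta_j(s)\leq\Tr\Delta_{j-1}(s)
-\min\Big(R_j^2\varepsilon_j^2,\frac{\Tr\Delta_{j-1}(s)}{2n}\Big).
\end{equation}
The defects at the other old sums do not change.

\topic{Passing to the limit.} We proceed in rounds. In round $N$, list the finitely many sums of
two atoms present at its beginning. Take each of them in turn as the target, at least once, and
keep it until the trace of its defect is at most $1/N$. By (\ref{div}) and (\ref{drop}) this
takes finitely many corrections. The limit $\mu$ of the $\mu_j$ is a discrete measure with
finite mass at least $1$, and $\Delta_j(s)\to0$ for every sum $s$ of two atoms of $\mu$.

If $x+y=s$ then $\Tr\Phi(x,y)=\frac12(|s|^2-|x|^2-|y|^2)+\Tr\Gamma(s)$. Therefore
$\Tr\Delta_j(s)\geq0$ and monotone convergence give
$$\sum_{x+y=s}|x|^2\mu(x)\mu(y)\leq\big(\tfrac12|s|^2+\Tr\Gamma(s)\big)(\mu*\mu)(s)<\infty.$$
Let $X$ and $Y$ be independent with law $\mu/\mu(V)$. Then $\E(|X|^2|S)<\infty$, and
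$\E(\Phi(X,Y)|S)=0$ by dominated convergence. By symmetry $\E(X|S)=S/2$, and the formula for
$\E(X\otimes X|S)$ follows.

For $R\geq2$, let $j$ be the least integer with $2R_j>R$. Then
$$P(|X|>R)\leq2\sum_{i\geq j}\varepsilon_i=\tau(R_{j+1})\leq\tau(R).$$

The law is non degenerate because $\mu\geq\mu_0$. It is discrete, so (iii) fails, and by
Theorem 3.1 the sum $S$ is unbounded. Suppose that the law is a product along $V_1\oplus V_2$,
with projections $\pi_1$ and $\pi_2$. Then $\E(|\pi_1X|^2|S)$ is a finite function of $\pi_1S$
alone, and it is at least $\Tr\pi_1\Gamma(S)\pi_1^T\geq c|S|^2$. Since $\pi_1S$ and $\pi_2S$ are
independent, $\pi_2S$ is bounded. In the same way $\pi_1S$ is bounded. This contradiction proves
irreducibility. \hfill$\square$

\vspace{3mm}
The next family shows that the strict inequality $b_i<a$ of Corollary 3.2 cannot be relaxed, for
any $a\in(0,1)$, even for laws with a density.

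\head{Proposition 5.2} \emph{Let $n\geq2$, and denote the coordinates by $x_0,\ldots,x_{n-1}$. Let
$W$ and $W'$ be gamma with scale $1$ and shapes $p,p'>0$, and let $\xi_j,\xi'_j$ be standard
Cauchy, all these variables being independent. Then
$$X=W(1,\xi_1,\ldots,\xi_{n-1}),\qquad Y=W'(1,\xi'_1,\ldots,\xi'_{n-1})$$
are irreducible and not Wishart. They satisfy (\ref{LW}) with
$$a=b_2=\frac p{p+p'},\qquad b_1=a\,\frac{p+1}{p+p'+1},$$
where $\mathcal Q_1$ is spanned by $x_0^2$ and the $x_ix_j$, $i\neq j$, and $\mathcal Q_2$ by the
$x_0^2+x_j^2$, $j\geq1$.}

\head{Proof.} We first recall a folklore property of Cauchy laws. Let $U$ and $U'$ be independent
centred Cauchy variables with scales $w$ and $w'$. The density of $U$ multiplied by $w^2+x^2$ is
the constant $w/\pi$, and $U+U'$ is Cauchy with scale $w+w'$. Hence
$$\E(w^2+U^2|U+U'=s)=\frac w{w+w'}\big((w+w')^2+s^2\big).$$
Subtracting the same identity for $U'$ gives $\E(U|U+U'=s)=ws/(w+w')$.

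Put $B=W/(W+W')$. Given $(W,W',S)$, the coordinates of $X$ are independent. So the conditional
mean of $X$ is $BS$, and that of $q(X)$ is $B^2q(S)$ for $q\in\mathcal Q_1$ and $Bq(S)$ for
$q\in\mathcal Q_2$. The law of $S$ given $(W,W')$ depends only on $W+W'$, which is independent of
the beta variable $B$. Thus $B$ is independent of $S$, and (\ref{LW}) follows from $\E B=a$ and
$\E B^2=b_1$.

The vector $X$ has no mean, so it is not Wishart. Its characteristic function is
$(1-it_0+\sum_{j\geq1}|t_j|)^{-p}$. Where $t_1\cdots t_{n-1}\neq0$, the Hessian of its logarithm
is a non zero multiple of $v\otimes v$, with $v=(-i,\pm1,\ldots,\pm1)$. If the law were a product
along $V_1\oplus V_2$, each such $v$ would lie in the complexification of $V_1$ or of $V_2$. All
these vectors have the same non zero imaginary part, so they would lie in the same summand. As
their real and imaginary parts span $V$, the splitting is trivial. The same argument applies to
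$Y$. \hfill$\square$

\head{Comments.} The solutions in Theorem 5.1 depend on a largely arbitrary starting measure
$\mu_0$, so no finite dimensional list of the solutions violating (ii) can be expected. The
boundary case, where the least real eigenvalue of $C$ is exactly $0$, may be more rigid.
Proposition 5.2 belongs to this case, which we do not classify.

\section{References}
{\parindent0pt\parskip2mm
\textsc{Birkhoff, G.} (1967) `Linear transformations with invariant cones.'
\textit{Amer. Math. Monthly} \textbf{74}, 274--276.

\textsc{Bryc, W.} (2011) `On integrability of quadratic harnesses.' arXiv:1110.1135.

\textsc{Bryc, W. and Letac, G.} (2013) `Meixner matrix ensembles.'
\textit{J. Theoret. Probab.} \textbf{26}, 107--152. arXiv:1009.4653.

\textsc{Bryc, W. and Pluci\'nska, A.} (1985) `A characterization of infinite Gaussian sequences
by conditional moments.' \textit{Sankhy\=a A} \textbf{47}, 166--173.

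\textsc{Casalis, M.} (1991) `Les familles exponentielles \`a variance quadratique homog\`ene sont
des lois de Wishart sur un c\^one sym\'etrique.' \textit{C. R. Acad. Sci. Paris S\'er. I Math.}
\textbf{312}, 537--540.

\textsc{Catrina, F., Derdzinski, A. and Stan, A. I.} (2026) `Explicit descriptions of all
1-Meixner random vectors.' arXiv:2610.15226.

\textsc{Esseen, C. G.} (1966) `On the Kolmogorov--Rogozin inequality for the concentration
function.' \textit{Z. Wahrsch. Verw. Gebiete} \textbf{5}, 210--216.

\textsc{Faraut, J. and Kor\'anyi, A.} (1994) \textit{Analysis on Symmetric Cones.} Oxford
University Press.

\textsc{Gindikin, S.} (1975) `Invariant generalized functions in homogeneous domains.'
\textit{Funct. Anal. Appl.} \textbf{9}, 50--52.

\textsc{Laha, R. G. and Lukacs, E.} (1960) `On a problem connected with quadratic regression.'
\textit{Biometrika} \textbf{47}, 335--343.

\textsc{Letac, G. and Massam, H.} (1998) `Quadratic and inverse regressions for Wishart
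distributions.' \textit{Ann. Statist.} \textbf{26}, 573--595.

\textsc{Letac, G. and Weso{\l}owski, J.} (2011) `Why Jordan algebras are natural in statistics:
quadratic regression implies Wishart distributions.' \textit{Bull. Soc. Math. France}
\textbf{139}, 129--144. arXiv:1004.3148.

\textsc{Lukacs, E.} (1970) \textit{Characteristic Functions}, 2nd edition. Griffin, London.

\textsc{Nash, J.} (1954) `$C^1$ isometric imbeddings.' \textit{Ann. of Math.} \textbf{60},
383--396.
\par}
\end{document}
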